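# The sharp law for transmutation of the nonlocal scale in infinite derivative field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the large-$N$ behavior of complete Euclidean $N$-point amplitudes in scalar theories with form factor $e^{(-\Box/M_s^2)^n}$. An earlier estimate, based on one diagram, gave an effective nonlocal scale $M_{\rm eff}\sim M_s/N^{1+1/(2n)}$. We prove that the sum of all diagrams gives instead $M_{\rm eff}\propto M_s/N$ for every $n$, and we find the exact constant. We do this first at every loop order, for any monomial interaction. We then treat the quartic theory in a periodic box non-perturbatively: the upper bound holds for every positive coupling, and the matching lower bound for almost every coupling. We close with the consequences for the proposed growth of the nonlocal region.

## I. Introduction

Exponential form factors make Euclidean loop integrals converge without adding poles to the free propagator. They have long been used in scalar field theory [1–3] and in gravity [4]. Their effect on $2\to2$ scattering was studied in Refs. [3, 5], and lower bounds on such amplitudes were derived in Ref. [6].

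In Ref. [7] it was proposed that the scale of nonlocality $M_s$ is lowered when many particles interact. Buoninfante, Ghoshal, Lambiase and Mazumdar [8] developed this idea for the form factor $e^{(-\Box/M_s^2)^n}$. They wrote the $N$-point amplitude as $\exp[-(p/M_{\rm eff})^{2n}]$, with $M_{\rm eff}\sim M_s/N^\alpha$. They found $\alpha=1+1/(2n)$ when $N-2$ incoming momenta of size $p$ add up, and $\alpha=1/(2n)$ when they cancel. A lowered scale was later used to model compact objects [9].

The first of these exponents comes from a single comb-shaped diagram. Footnote 4 of Ref. [8] expects other diagrams to behave in the same way. To our knowledge the sum over diagrams has not been controlled since. The closest related results concern classical solutions of $p$-adic and truncated string field theory. Their series coefficients are sums of trees, and a rapid fall-off of these coefficients was found numerically [10, 11].

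Here we obtain the exponent of the complete amplitude. Let many soft legs feed a fixed number of hard legs, which carry parallel Euclidean momenta of sizes $q_a$ of order $N$. For a $\phi^{b+1}$ interaction we will prove

$$
\log|\mathcal M_N|=-\mathcal E\,[1+o(1)],\qquad 
\mathcal E=\frac{1}{b^{2n-1}-1}\sum_a\Big(\frac{q_a}{M_s}\Big)^{2n}. \tag{1}
$$

Thus $\alpha=1$, and the comb is a negligible part of the amplitude. Equation (1) holds at every loop order, with the error given in Eq. (16). It also holds for the exact functional integral of the quartic theory in a box, for almost every coupling, weak or strong; see Eqs. (30) and (35). The latter statement does not follow from the former, because the perturbation series diverges and its terms alternate in sign.

In Section II we fix the model and the kinematics. In Section III we sum the diagrams at each loop order, and revisit the on-shell and zero-momentum configurations of Ref. [8]. In Section IV we go beyond perturbation theory. Section V contains the conclusions.

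## II. Infinite derivative field theory

We consider the Euclidean action

$$
S=\int d^4x\left[\frac12\phi\, e^{(-\Box/M_s^2)^n}(m^2-\Box)\phi+\frac{\lambda}{(b+1)!}\phi^{b+1}\right], \tag{2}
$$

with integers $n\ge1$ and $b\ge2$. The mass $m>0$ removes infrared divergences and will not enter the leading exponent. We set $M_s=1$ and $s=2n$, so that the propagator is

$$
\Pi(k)=\frac{e^{-|k|^s}}{k^2+m^2}. \tag{3}
$$

The amplitude $\mathcal M_N$ is the connected correlator, with the momentum delta function and the free external propagators removed. Its loop expansion is

$$
\mathcal M_N\sim\sum_L(-\lambda)^V\mathcal A_{N,L},\qquad V=\frac{N-2+2L}{b-1}, \tag{4}
$$

where only integer values of $V$ occur. The coefficient $\mathcal A_{N,L}$ is the sum of all connected Wick contractions, each with weight $1/[V!\,(b+1)!^V]$. It includes all propagator and vertex corrections. For real momenta every term in it is positive.

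Fix an integer $h\ge1$, numbers $p,c_0>0$ and a unit vector $\hat e$. We take $N-h$ incoming *soft* momenta $p_i\in\mathbb R^4$ and $h$ outgoing *hard* momenta $q_a\hat e$, with

$$
|p_i|\le p,\qquad q_a\ge c_0N,\qquad \sum_i p_i=\sum_a q_a\,\hat e . \tag{5}
$$

The soft momenta are otherwise arbitrary. The process $N-2\to2$ corresponds to $h=2$. Throughout, $N$ is large. The letters $C,c$ denote positive constants that may change from line to line. They do not depend on $N$, on $L$, or on the choice of momenta in Eq. (5).

The form factors of the internal lines $l$ of a diagram multiply to $e^{-W}$, where $W=\sum_l|k_l|^s$. We call $W$ the *cost*. A *comb* is a chain of vertices. A comb with $r>2$ free ends exists whenever $r\equiv2 \pmod{b-1}$, and its internal lines carry partial sums of the momenta entering those ends.

We will use the Steinitz lemma [12]: vectors in $\mathbb R^4$ of length at most $r$ and with zero sum can be ordered so that every partial sum has length at most $4r$. By subtracting the mean, any $K$ vectors of length at most $r$ with sum $T$ can be ordered so that

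$$
\Big|k_1+\dots+k_i-\frac iK T\Big|\le 8r,\qquad 1\le i\le K. \tag{6}
$$

## III. Scalar field with monomial vertex interaction

### A. Bounding the momentum flow

In a comb, of order $N$ lines carry momenta of order $N$, so $W\sim N^{s+1}$. It is much cheaper to divide each hard momentum equally at every vertex. After $j$ steps there are $b^j$ lines of momentum $q_a/b^j$, and $\sum_a\sum_{j\ge1}b^j(q_a/b^j)^s=\mathcal E$. We first show that no diagram, with any number of loops, does appreciably better. The argument adapts the Nash-Williams cutset bound for electrical networks [13].

In infinite volume put $\psi(t)=|t|^s$. In Section IV momenta will lie in $(2\pi/\ell)\mathbb Z^4$, with $\hat e$ along an axis. In that case let $\psi$ be the piecewise linear interpolation of $|t|^s$ between the points of $(2\pi/\ell)\mathbb Z$. In both cases $\psi$ is even and convex, and for every allowed momentum $k$ and real $t$,

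$$
\psi(k\cdot\hat e)\le|k|^s,\qquad 0\le\psi(t)-|t|^s\le C(1+|t|)^{s-2}.
$$

Define

$$
D=\lfloor\log_bN\rfloor,\qquad E_a=\sum_{j=1}^Db^j\psi(q_a/b^j),\qquad E=\sum_aE_a. \tag{7}
$$

The terms $j>D$ of the geometric series for $\mathcal E$ sum to $O(N)$. Also $\sum_{j\le D}b^j(1+q_a/b^j)^{s-2}=O(N+N^{s-2})$. Hence

$$
\mathcal E-CN\le E\le\mathcal E+C(N+N^{s-2}). \tag{8}
$$

Consider any graph with vertices of valence at most $b+1$, to which a subset $S$ of the external legs is attached. Let $E_S$ be the sum of $E_a$ over the hard legs in $S$. Assume only that momentum is conserved at the vertices whose graph distance from some vertex carrying a hard leg is less than $D$. We claim that

$$
W\ge E_S-CN. \tag{9}
$$

Let hard leg $a$ be attached at $v_a$, and let $d_a(v)$ be the distance from $v_a$. Let $\nu_{aj}$ count the lines joining distance $j-1$ to distance $j$. Let $\sigma_{aj}$ count the soft legs attached at distance at most $j-1$. There are at most $\nu_{aj}$ vertices at distance $j$, and each uses at least one end on a line leading back. Therefore $\nu_{a,j+1}+\sigma_{a,j+1}\le b\nu_{aj}+\sigma_{aj}$. Since $\nu_{a1}+\sigma_{a1}\le b$, induction gives

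$$
\nu_{aj}+\sigma_{aj}\le b^j. \tag{10}
$$

Let $\eta_{aj}\ge0$ be the slope of a supporting line of $\psi$ at $q_a/b^j$. Introduce the potentials

$$
y_a(v)=\sum_{d_a(v)<j\le D}\eta_{aj},\qquad y(v)=\max_a y_a(v).
$$

Momentum is conserved wherever $y\neq0$. Multiply the $\hat e$-component of the conservation law by $y(v)$ and sum over vertices. This gives

$$
\sum_{a,j}q_a\eta_{aj}\le\sum_aq_a\,y(v_a)\le\sum_l|k_l\cdot\hat e|\,|\Delta_ly|+p\sum_{a,j}\sigma_{aj}\eta_{aj}, \tag{11}
$$

where $\Delta_ly$ is the change of $y$ along $l$. In the soft-leg term we used $y\le\sum_ay_a$.

The Legendre transform $w(\eta)=\sup_t[\eta t-\psi(t)]$ vanishes at zero and is nondecreasing in $|\eta|$. Since $|\Delta_ly|\le\max_a|\Delta_ly_a|$, we have $\sum_lw(\Delta_ly)\le\sum_{a,j}\nu_{aj}w(\eta_{aj})$. Apply $|t\eta|\le\psi(t)+w(\eta)$ to both terms on the right of Eq. (11), and then use Eq. (10):

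$$
\sum_{a,j}q_a\eta_{aj}\le W+\sum_{a,j}b^j\big[w(\eta_{aj})+\psi(p)\big]. \tag{12}
$$

By the choice of slopes, $q_a\eta_{aj}-b^jw(\eta_{aj})=b^j\psi(q_a/b^j)$. As $\sum_{j\le D}b^j\le2N$, Eq. (9) follows.

To integrate over momenta we apply Eq. (9) only to the fraction $1-N^{-s}$ of the cost. Because $E_S\le CN^s$, this gives

$$
e^{-W}\le e^{-E_S+CN}\prod_le^{-|k_l|^s/N^s}. \tag{13}
$$

The integral, or lattice sum, of each factor in the product is at most $CN^4$.

### B. $N$-point amplitude at every loop order

The number of contractions in $\mathcal A_{N,L}$ is at most $e^{C(N+L)\log(N+L)}$. In each of them choose the $L$ lines outside a spanning tree to carry the loop momenta. Bound every denominator below by $m^2$ and use Eqs. (8) and (13). We obtain

$$
\log\mathcal A_{N,L}\le-\mathcal E+C(N+L)\log(N+L). \tag{14}
$$

By positivity, a matching lower bound needs only one diagram. Order the soft legs according to Eq. (6), and put $\bar p=\sum_aq_a/(N-h)$. Let $D'=D-D_0$, where the constant $D_0$ satisfies $c_0b^{D_0}/p>4b$. We build the diagram in three steps.

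1. Attach to each hard leg a complete $b$-ary tree, with $b^j$ lines at level $j$ for $1\le j\le D'$. List the terminal lines from left to right, one tree after another.
2. Divide $[0,N-h]$ into consecutive intervals, one of length $q_a/(\bar p\,b^{D'})$ for each terminal line of tree $a$. These lengths lie between $4b$ and $C$. Move each interior division point to an integer, by at most $b$. This divides the soft legs into blocks of bounded size. Join each block to its terminal line by a comb.
3. For each $a<h$, link the last comb of tree $a$ to the first comb of tree $a+1$ by one extra line. Give the very last comb $2L$ extra ends and join them in pairs.

The division points can be chosen one after another so that every comb but the last has an allowed number of ends, counting those added in step 3. The last comb is then allowed as well. Indeed, the number of ends minus two, summed over all combs, equals

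$$
N+h-hb^{D'}-2+2L\equiv N-2+2L\equiv0\pmod{b-1}.
$$

The resulting diagram is connected and has $L$ loops.

If $L>0$, restrict each loop momentum to length at most $1/L$. This region has measure at least $(cL^{-4})^L$, and the loop momenta flow only in the last comb. By Eq. (6), all comb lines and links carry bounded momenta. A line at level $j$ of tree $a$ carries $q_a\hat e/b^j+u_l$, with $|u_l|\le C$.

The $b^j$ momenta at that level sum exactly to $q_a\hat e$. The terms linear in $u_l$ therefore cancel in the cost, and

$$
\begin{aligned}
W&\le\sum_a\sum_{j\le D'}b^j\Big[(q_a/b^j)^s+C(1+q_a/b^j)^{s-2}\Big]+C(N+L)\\
&\le\mathcal E+C(N^{s-2}+N+L).
\end{aligned}\tag{15}
$$

Every denominator is at most $CN^2$. Including the weight of the contraction and combining with Eq. (14), we have proved that

$$
\boxed{\;\log\mathcal A_{N,L}=-\mathcal E+O\big(N^{2n-2}+(N+L)\log(N+L)\big)\;} \tag{16}
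$$

uniformly in $L$ and in the momenta (5). Thus Eq. (1) holds at each fixed loop order, and even for orders growing as $L=o(N^{2n}/\log N)$.

Suppose that all soft momenta equal $p\hat e$ and that the hard legs share the total equally. Writing $\mathcal E=(p/M_{\rm eff})^{2n}$ and restoring $M_s$, we find the effective scale

$$
M_{\rm eff}=\Big[h^{2n-1}\big(b^{2n-1}-1\big)\Big]^{1/(2n)}\frac{M_s}{N-h}. \tag{17}
$$

For the cubic theory with $n=1$ and two outgoing legs, this is $\sqrt2\,M_s/(N-2)$, in place of $M_s/N^{3/2}$.

### C. On-shell legs and dressed vertices

Reference [8] uses massless on-shell legs, together with the ultraviolet forms of dressed propagators and vertices. We now check that the change of exponent also occurs with those inputs. Up to a common factor $\lambda^{O(N)}$, they assign to each internal line of a cubic tree the weight

$$
e^{-\gamma(k^2)^n}/(k^2)^\chi,\qquad\gamma>0. \tag{18}
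$$

For $n=1$ one has $(\gamma,\chi)=(5/3,1)$ in the cubic model, and $(125/54,0)$ in the toy model of gravity.

The $N-2$ incoming momenta are $p_i=\frac p2(1,i\hat n_i)$, with the unit three-vectors $\hat n_i$ opposite in pairs. Their total has length $P=(N-2)p/2$. We avoid collinear poles by requiring $1-\hat n_i\cdot\hat n_j\ge N^{-2}$ for $i\ne j$. A line collecting a set $S$ of at least two incoming legs then satisfies

$$
\frac{p^2}{2N^2}\le k^2=\frac{p^2}4\sum_{i,j\in S}(1-\hat n_i\cdot\hat n_j)\le\frac{p^2|S|^2}4. \tag{19}
$$

Let $\mathcal M_N^{\rm dress}$ be the sum of the $(2N-7)!!$ trees in which the two outgoing legs share a vertex, as they do in the comb. The remaining trees contain lines with $k^2\le0$, outside the domain in which Eq. (18) was obtained.

All trees in the sum have the same sign, and each contains a line with $k^2=P^2$. Hence $|\mathcal M_N^{\rm dress}|\le e^{-\gamma P^s+CN\log N}$. For the tree obtained by repeatedly halving the set of incoming legs, Eq. (19) gives

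$$
\sum_l(k_l^2)^n\le\sum_{1\le 2^j\le N}2^j\Big(\frac P{2^j}+\frac p2\Big)^s\le\frac{P^s}{1-2^{1-s}}+CN^{s-1}\log N .
$$

It follows that

$$
1-o(1)\le\frac{-\log|\mathcal M_N^{\rm dress}|}{\gamma P^{2n}}\le\frac1{1-2^{1-2n}}+o(1). \tag{20}
$$

Thus $\alpha=1$ in both models of Ref. [8], under the rules used there.

### D. Zero total momentum and arbitrary kinematics

We return to real momenta and take $b=2$. We will show that for *any* $k_1,\dots,k_N\in\mathbb R^4$ with zero sum, some tree has

$$
W\le C\sum_i|k_i|^s, \tag{21}
$$

with $C$ depending only on $n$.

Assume $k_{\max}=\max_i|k_i|>0$, since otherwise there is nothing to prove. We proceed through increasing scales $r=18^j$. We start at a scale with $Nr^s\le k_{\max}^s$ and stop at the first scale with $r\ge k_{\max}$.

At scale $r$, collect the lines put out by the previous stage and the $N_r$ unused legs with $|k_i|\le r$. Inductively, these $K_r$ momenta have length at most $r$. Their sum is $T_r=-\sum_{|k_i|>r}k_i$. Order them by Eq. (6) and cut the list into blocks of $\lceil rK_r/|T_r|\rceil$ entries, the last possibly shorter. Use a single block if $T_r=0$.

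There are at most $1+|T_r|/r$ blocks, and every partial sum within a block has length at most $16r+2r=18r$. Merge each block into one line by a comb, passing on single entries unchanged. At the last scale $T_r=0$, and the single block closes the tree.

Stage $r$ costs at most $(18r)^sK_r$, and $K_r\le N_r+1+18|T_{r/18}|/r$. We have $\sum_rr^s(N_r+1)\le C\sum_i|k_i|^s$, while

$$
\sum_rr^{s-1}|T_{r/18}|\le\sum_i|k_i|\sum_{r<18|k_i|}r^{s-1}\le C\sum_i|k_i|^s .
$$

This proves Eq. (21). Since $e^{-2|k|^s}/(1+m^2)\le\Pi(k)\le e^{-|k|^s}/m^2$, the complete tree correlator obeys

$$
C^{-N}e^{-C\sum_i|k_i|^s}\le\mathcal A_{N,0}\prod_i\Pi(k_i)\le(2N-5)!!\,C^Ne^{-\sum_i|k_i|^s}. \tag{22}
$$

When all momenta have size $p$ and cancel among themselves, the exponent is of order $Np^{2n}$. This is the scaling $M_s/N^{1/(2n)}$ of Refs. [7, 8]. Equation (22) shows that it is of the same order as the suppression already carried by $N$ free propagators.

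## IV. Quartic model at finite coupling

We now take $b=3$ and $\lambda>0$, so that the potential is stable. We work in a periodic box $\Lambda$ of arbitrary fixed side $\ell$. For each large even $N$ we fix lattice momenta obeying Eq. (5), with $\hat e$ along an axis.

Let $\mu$ be the Gaussian measure with propagator (3). It is supported on smooth fields, so no counterterms are needed. Put

$$
U=\frac1{4!}\int_\Lambda\phi^4,\qquad[X]_\lambda=\int X\,e^{-\lambda U}d\mu,\qquad Z=[1]_\lambda. \tag{23}
$$

Write $k_i$ for the external momenta, all taken as incoming, and $\tilde\phi(k)=\int_\Lambda e^{ikx}\phi(x)\,d^4x$. The exact amplitude $\mathcal M_N(\lambda)$ is the joint cumulant of the $\tilde\phi(k_i)$ in the measure $Z^{-1}e^{-\lambda U}d\mu$, divided by $|\Lambda|\prod_i\Pi(k_i)$.

### A. Analyticity in the coupling

Fix $R\ge1$ and $\theta\in(\pi/2,\pi)$, and let $\Sigma=\{0<|\lambda|<R,\ |\arg\lambda|<\theta\}$. Constants may now depend also on $\ell$, $R$ and $\theta$. For a function analytic in $\Sigma$ and smooth on $[0,R]$, define

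$$
\|f\|=\max\Big\{\sup_\Sigma|f|,\ \sup_{k\ge0}\,\sup_{[0,R]}\frac{|f^{(k)}|}{B^k\,k!^2}\Big\}, \tag{24}
$$

where $B\ge1$ is chosen below. The Leibniz rule and $\sum_i\binom ki^{-1}\le3$ give $\|fg\|\le3\|f\|\,\|g\|$. We will show that, uniformly in the points,

$$
\big\|[X]_\lambda\big\|\le C(Cr)^{r/2}\qquad\text{for }X=\phi(x_1)\cdots\phi(x_r). \tag{25}
$$

For real $\lambda\ge0$, the Cauchy–Schwarz inequality bounds the $k$-th derivative by $\|X\|_{L^2(\mu)}\|U^k\|_{L^2(\mu)}$. Hölder's inequality and the Gaussian bound $\|\phi(x)\|_{L^j(\mu)}\le C\sqrt j$ show that the first factor is at most $(Cr)^{r/2}$ and the second at most $(Ck^2)^k$. We choose $B$ so that the second factor is at most $B^kk!^2$.

For complex $\lambda$ we use the intermediate field representation, as in Ref. [14]. Write $\phi=\sum_i\xi_iu_i$, where the $\xi_i$ are independent standard Gaussians and the $u_i$ are real Fourier modes multiplied by $\Pi^{1/2}$. Then $\sum_i\|u_i\|_\infty<\infty$. At first keep finitely many modes.

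Let $A$ be the centered real symmetric Gaussian matrix with $\langle A_{ij}A_{kl}\rangle=\int u_iu_ju_ku_l$, and let $z=\sqrt{\lambda/3}$. Then $e^{-\lambda U}=\langle e^{iz\,\xi^TA\xi/2}\rangle_A$. Integration over $\xi$ gives

$$
[X]_\lambda=\Big\langle\det(1-izA)^{-1/2}\sum_{\rm pairings}\ \prod_{(j,k)}u(x_j)^T(1-izA)^{-1}u(x_k)\Big\rangle_A . \tag{26}
$$

For $\lambda\in\Sigma$ and real $t$, the number $1-izt$ avoids the negative axis and has modulus at least $\cos(\theta/2)$. The integrand is therefore analytic, with the square root taken eigenvalue by eigenvalue. Each pair contributes at most $C$, and there are at most $r^{r/2}$ pairings.

Moreover $|1-izt|^{-1}\le1+|zt|/\cos(\theta/2)$, so the determinant factor is at most $\exp(C\sum_{ij}|A_{ij}|)$. The standard deviations of the $A_{ij}$ sum to at most $\tau=|\Lambda|^{1/2}(\sum_i\|u_i\|_\infty)^2$. By Jensen's inequality, the mean of this exponential is at most $2e^{C^2\tau^2/2}$.

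These bounds do not depend on the number of modes. For $\lambda>0$ the truncation can be removed by dominated convergence. Vitali's theorem then removes it throughout $\Sigma$, which proves Eq. (25).

### B. Upper bound on the $N$-point amplitude

For a set $S$ of external legs, let $F_S=\big[\prod_{i\in S}\tilde\phi(k_i)/\Pi(k_i)\big]_\lambda$. If $S$ is nonempty and contains only soft legs, Eq. (25) gives $\|F_S\|\le(CN)^{|S|}$.

If $S$ contains hard legs, we expand only their neighborhood. We use the exact Schwinger–Dyson identity

$$
[\phi(x)X]_\lambda=\int_\Lambda d^4y\,G(x-y)\Big[\frac{\delta X}{\delta\phi(y)}-\frac\lambda6\phi(y)^3X\Big]_\lambda, \tag{27}
$$

where $G$ is the free propagator in position space. It joins a chosen field either to another field already present or to a new vertex.

Apply Eq. (27) first to each hard leg, and call the new vertices generation $0$. A direct contraction of a hard leg with another external leg vanishes, because their momenta cannot cancel. Next, for $j=1,\dots,D$, apply it to every uncontracted field at the vertices of generation $j-1$. Call the new vertices generation $j$, and stop after $j=D$.

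Generation $j$ has at most $h3^j$ vertices. There are thus $O(N)$ steps, with $O(N)$ choices at each step. We obtain an exact identity for $F_S$ with at most $e^{CN\log N}$ terms.

In every term, lines join equal or adjacent generations, and vertices of generation less than $D$ have no fields left. Expand the lines in Fourier series and integrate over the positions of those vertices. This imposes momentum conservation at every vertex required for Eq. (9).

What remains is $\lambda^v$, with $v\le CN$, times a superposition of functions $[X]_\lambda$. Here $X$ contains the $O(N)$ fields left at generation $D$ and at the uncontracted soft legs. The coefficients of the superposition do not depend on $\lambda$. Their total absolute weight is at most $C^N\sum e^{-W}$, where the sum runs over the allowed line momenta. Equations (13) and (25) now give

$$
\|F_S\|\le e^{-E_S+CN\log N}. \tag{28}
$$

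Since $Z$ may vanish at complex coupling, we work with $H_N=Z^N\mathcal M_N$. The cumulant formula reads

$$
H_N=\frac1{|\Lambda|}\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\;Z^{N-|\mathcal P|}\prod_{S\in\mathcal P}F_S ,
$$

where $\mathcal P$ runs over the partitions of the legs. There are at most $N^N$ partitions, and in each of them at most $h$ blocks contain hard legs. Hence, for some constant $C_1$,

$$
f_N:=e^{E-C_1N\log N}H_N\qquad\text{satisfies}\qquad\|f_N\|\le1. \tag{29}
$$

For positive coupling $0<Z\le1$, and $R$ is arbitrary. Using Eq. (8), we have proved that for **every** $\lambda>0$,

$$
\boxed{\;|\mathcal M_N(\lambda)|\le\exp\big(-\mathcal E+C_\lambda N\log N\big).\;} \tag{30}
$$

### C. Lower bound on the $N$-point amplitude

It remains to exclude large cancellations between loop orders. We will show that $f_N$ has a Taylor coefficient which is not too small, and then carry this information to finite coupling. The argument is a quantitative form of the uniqueness principle behind Watson's theorem on Borel summation [15].

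#### 1. One Taylor coefficient

Divide each hard momentum into three lattice momenta along $\hat e$, as equal as possible, and repeat this $D$ times. The momenta at level $j$ take only the lattice values adjacent to $q_a/3^j$. Since $\psi$ is linear between these values, the total cost is exactly $E$.

The $h3^D$ terminal lines and the $N-h$ soft legs carry bounded momenta with zero sum, and their number is even. Attach all of them to one comb in Steinitz order. This gives a connected diagram with $V\le CN$ vertices, and an assignment of lattice momenta with $W\le E+CN$.

All contributions of order $V$ have the same sign, and each loop sum carries a factor $|\Lambda|^{-1}$. The coefficient of $\lambda^V$ in $\mathcal M_N$ therefore has modulus at least $e^{-E-CN\log N}$.

The Taylor coefficients of $Z$ of order $k\le V$ are bounded by $B^kk!\le(BV)^k$. Through order $V$, the series of $Z^{-N}$ is thus majorized by that of $[1-\sum_{k\ge1}(BV\lambda)^k]^{-N}$. Evaluating the latter at $\lambda=1/(3BV)$ bounds these coefficients by $2^N(3BV)^V\le e^{CN\log N}$. Since $\mathcal M_N=Z^{-N}H_N$, some Taylor coefficient $a_j$ of $f_N$ satisfies

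$$
|a_j|\ge e^{-CN\log N},\qquad j\le CN. \tag{31}
$$

#### 2. One value of the coupling

Put $K=\lceil N\log^2N\rceil$ and $\rho=1/(60BK)$. Let $Q$ be the Taylor polynomial of $f_N$ of degree $K-1$. By Eq. (29),

$$
|f_N-Q|\le B^KK!\,\rho^K\le60^{-K}\qquad\text{on }[0,\rho].
$$

Bernstein's lemma [16] states that a polynomial of degree at most $K$, bounded by $1$ on $[-1,1]$, is bounded by $(|x|+\sqrt{|x|^2+1})^K$ at any complex $x$. The affine map from $[\rho/2,\rho]$ to $[-1,1]$ sends the disc $|\lambda|\le\rho$ into $|x|\le7$. Cauchy's estimate then gives

$$
|a_j|\rho^j\le15^K\max_{[\rho/2,\rho]}|Q| .
$$

By Eq. (31), the left side exceeds $2^{-K}$ for large $N$. There is therefore a point $\lambda_0\in[\rho/2,\rho]$ with

$$
|f_N(\lambda_0)|\ge30^{-K}-60^{-K}\ge60^{-K}. \tag{32}
$$

#### 3. Almost every coupling

Let $\beta=\pi/(2\theta)$ and $\omega=(\lambda/R)^\beta$. The variable

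$$
\zeta=\frac{1-2\omega-\omega^2}{1+2\omega-\omega^2}
$$

maps $\Sigma$ conformally onto the unit disc. The image $\zeta_0$ of $\lambda_0$ satisfies $1-|\zeta_0|\ge cK^{-\beta}$.

Let $\zeta_i$, $i\ge1$, be the zeros of $f_N$ in the disc, counted with multiplicity. Since $|f_N|\le1$, the Riesz factorization theorem [17] gives

$$
-\log|f_N|=g_0(\zeta)+\sum_{i\ge1}g_i(\zeta),\qquad g_i=\log\Big|\frac{1-\bar\zeta_i\zeta}{\zeta-\zeta_i}\Big|\ge0, \tag{33}
$$

with $g_0$ harmonic and nonnegative. By Eq. (32), the sum is at most $K\log60$ at $\zeta_0$. Harnack's inequality therefore bounds $g_0$ by $CK^{1+\beta}$ on any fixed compact set. For the zeros we use the identity

$$
1-e^{-2g_i(\zeta)}=\frac{(1-|\zeta|^2)(1-|\zeta_i|^2)}{|1-\bar\zeta_i\zeta|^2}.
$$

It implies $g_i(\zeta_0)\ge\frac18(1-|\zeta_0|)(1-|\zeta_i|)$, and so $\sum_{i\ge1}(1-|\zeta_i|)\le CK^{1+\beta}$.

Take a compact interval $I\subset(0,R)$, whose image lies in $|\zeta|\le t<1$. If $|\zeta_i|\ge(1+t)/2$, then $g_i$ is uniformly bounded on $I$, and the same identity gives $g_i\le C(1-|\zeta_i|)$ there. For the other zeros, $1-|\zeta_i|$ is bounded below and $g_i$ has only a logarithmic singularity. In both cases $\|g_i\|_{L^r(I)}\le C_{r,I}(1-|\zeta_i|)$ for every finite $r\ge1$. Summing in Eq. (33), we find

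$$
\big\|\log|f_N|\big\|_{L^r(I)}\le C_{r,I}K^{1+\beta}. \tag{34}
$$

By Markov's inequality, the subset of $I$ on which $-\log|f_N|>N^\delta K^{1+\beta}$ has measure $O(N^{-\delta r})$. For $r>1/\delta$ this is summable in $N$. By the Borel–Cantelli lemma, almost every $\lambda\in I$ belongs to only finitely many of these subsets.

Finally let $\theta\to\pi$ and $\delta\to0$, and exhaust $(0,\infty)$ by intervals, all along countable sequences. Then $\beta\to1/2$. Combining with Eqs. (8), (29) and (30), we have proved that for **almost every** $\lambda>0$ and every $\epsilon>0$,

$$
\boxed{\;\log|\mathcal M_N(\lambda)|=-\frac{1}{3^{2n-1}-1}\sum_a\Big(\frac{q_a}{M_s}\Big)^{2n}+O\big(N^{2n-2}+N^{3/2+\epsilon}\big)\;} \tag{35}
$$

as $N\to\infty$ through all even integers. The exceptional null set may depend on the chosen sequence of momenta. The implied constant may depend on that sequence, on $\lambda$ and on $\epsilon$. The error is $o(N^{2n})$ for every $n\ge1$, so Eq. (17) with $b=3$ is the effective scale of the exact theory.

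## V. Discussions and Conclusions

We have found the leading exponent of the complete $N$-point amplitude, Eq. (1). It is the same at tree level, at every loop order and, in the quartic theory, at almost every finite coupling. It does not depend on the mass, the coupling, the size of the box or the distribution of the soft momenta. The reason is that a vertex can divide momentum among at most $b$ lines. A balanced tree already does this optimally, and loops cannot improve on it.

This changes the interpretation of the transmutation. The exponent $\alpha=1+1/(2n)$ would mean that, at fixed total momentum, the suppression becomes stronger when that momentum is shared among more particles. In Eq. (1) the number of soft legs does not appear. The law $M_{\rm eff}\propto M_s/N$ says that the total momentum $Np$ is to be compared with the original scale $M_s$. Equation (22) gives the same conclusion at tree level for arbitrary Euclidean momenta, up to a constant in the exponent. These amplitudes therefore give no evidence that the nonlocal length itself grows with $N$.

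The results have definite limits. The exact constant was derived for real Euclidean momenta with parallel hard legs. The non-perturbative statements take $N\to\infty$ in a fixed box, and we have not exchanged this limit with that of infinite volume. On-shell amplitudes and the toy model of gravity were treated only with the dressed rules of Ref. [8]. Lorentzian loop amplitudes, graviton amplitudes and entropic arguments for a lowered scale require a separate analysis.

## References

[1] G. V. Efimov, Commun. Math. Phys. **5**, 42 (1967).

[2] E. T. Tomboulis, Phys. Rev. D **92**, 125037 (2015), arXiv:1507.00981.

[3] L. Buoninfante, G. Lambiase and A. Mazumdar, "Ghost-free infinite derivative quantum field theory," arXiv:1805.03559.

[4] T. Biswas, E. Gerwick, T. Koivisto and A. Mazumdar, Phys. Rev. Lett. **108**, 031101 (2012).

[5] S. Talaganis and A. Mazumdar, "High-energy scatterings in infinite-derivative field theory and ghost-free gravity," arXiv:1603.03440.

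[6] L. Buoninfante, J. Tokuda and M. Yamaguchi, "New lower bounds on scattering amplitudes: non-locality constraints," arXiv:2305.16422.

[7] S. Talaganis and A. Teimouri, "Scale of non-locality for a system of $n$ particles," arXiv:1705.07759.

[8] L. Buoninfante, A. Ghoshal, G. Lambiase and A. Mazumdar, "Transmutation of nonlocal scale in infinite derivative field theories," arXiv:1812.01441.

[9] L. Buoninfante and A. Mazumdar, "Nonlocal star as a blackhole mimicker," arXiv:1903.01542.

[10] N. Moeller and B. Zwiebach, "Dynamics with infinitely many time derivatives and rolling tachyons," arXiv:hep-th/0207107.

[11] M. Fujita and H. Hata, "Time dependent solution in cubic string field theory," arXiv:hep-th/0304163.

[12] V. S. Grinberg and S. V. Sevast'yanov, Funct. Anal. Appl. **14**, 125 (1980).

[13] C. St. J. A. Nash-Williams, Proc. Cambridge Philos. Soc. **55**, 181 (1959).

[14] J. Magnen and V. Rivasseau, "Constructive $\phi^4$ field theory without tears," arXiv:0706.2457.

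[15] A. D. Sokal, J. Math. Phys. **21**, 261 (1980).

[16] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 5.5.

[17] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Ch. II.
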